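\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{{\cal B}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cN}{{\cal N}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\bf Darboux transformations and doubly periodic anomalous waves\\
of the focusing Davey--Stewartson 2 equation}
\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The focusing Davey--Stewartson 2 (DS2) equation is an integrable model of
anomalous waves (AWs) in $2+1$ dimensions. By the finite-gap method, Grinevich
and Santini found that a small doubly periodic perturbation of its unstable
background evolves, to leading order, as a ratio of two theta functions with
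elementary parameters. We prove this theorem without finite-gap theory. Darboux
transformations inserted into the time evolution keep the perturbation in the
linear regime. Undoing them gives a Wronskian, and expanding the Wronskian gives
the theta series. The proof also bounds the error: for a perturbation of size
$\eps$ it has relative order $\eps^p$, for every $p<1$, during any fixed number
of recurrences.
\end{abstract}

\section{Introduction}

Anomalous (rogue) waves are large waves that grow out of an almost uniform
background through modulation instability. For the periodic focusing Nonlinear
Schr\"odinger equation, Grinevich and Santini \cite{GS1,GS2} described how a
small perturbation of the background turns into a recurrent sequence of AWs. In
\cite{GS} they did the same for the focusing DS2 equation
\begin{equation}\label{DS}
iu_t+u_{xx}-u_{yy}+2qu=0,\qquad \Delta q=(\partial_x^2-\partial_y^2)|u|^2 .
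\end{equation}
Their main theorem concerns generic doubly periodic data $1+\eps v_0$ with $N$
unstable modes. It says that the solution is, to leading order, a ratio of
Riemann theta functions of genus $2N$ with explicit parameters, and that at each
time finitely many terms of the theta series suffice. A later account is
\cite{G}. For $N\le2$ the problem was also treated by matched asymptotic
expansions in \cite{CGS}, where breathers that blow up are exhibited.

The derivation in \cite{GS} passes through Baker--Akhiezer functions and their
reality conditions, the perturbed spectral curve and its periods, the Abel map
and the Riemann constants. The stable modes are discarded on the way, and the
error is not estimated. We do not know of a later estimate.

The goal of this paper is a direct proof, whose tools are the contraction
principle, the residue theorem and the Vandermonde determinant. It has three
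steps.
\begin{enumerate}
\item Near the background, the flow and the Darboux transformations commute and
are diagonal in the same linear coordinates. We alternate them so that the
transformations cancel the growth of the unstable modes. The resulting potential
stays within $O(\eps)$ of the background, and linear theory describes it.
\item The true solution is a ratio of Wronskians of Bloch functions of this
auxiliary potential. It is enough to check this for arbitrarily small data,
because the Wronskians are analytic in the amplitude.
\item Each column of a Wronskian is a sum of two contour integrals. Expanding by
columns produces the terms of the theta series.
\end{enumerate}
The statement in \cite{GS} specifies neither an error term nor a time range. We
prove it for smooth $v_0$ and any $N$, under the same genericity assumptions, on
$0\le t\le T|\log\eps|$ with $T$ arbitrary. Blow-up is not excluded by
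assumption. The precise result is Theorem~\ref{main} in the last section.

Several ingredients are known. The formula to be proved comes from \cite{GS}, and
the truncation of the theta series from \cite{GS2}. The reduction to a
$2\times2$ matrix near a resonant pair is used in \cite{GS}, following Krichever
\cite{Kr}. Darboux transformations of the DS equations and their Wronskian
iteration are classical \cite{Crum,MS,LSY}. For their periodic version and its
relation to the spectral curve, see \cite{Li,BPP,McI}. The idea of moving a
stability problem to the neighbourhood of a trivial solution by a B\"acklund
transformation appears, for instance, in \cite{MP}. We prove all the facts of
this kind that we use.

\section{Preliminaries}

We solve (\ref{DS}) with periods $L_x,L_y$, in the gauge $\langle q\rangle=0$
(brackets denote the spatial mean), with Cauchy data
\begin{equation}\label{data}
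u(x,y,0)=1+\eps v_0(x,y),\qquad v_0\in C^\infty,\quad 0<\eps\ll1 .
\end{equation}
A background $a\ne0$ is reduced to $1$ by
$u\to a^{-1}u(x/|a|,y/|a|,t/|a|^2)$, and the sign of $\eps$ is absorbed in
$v_0$. We do not need $\langle v_0\rangle=0$.

Put $z=x+iy$ and
\begin{gather*}
D_0=-2i\partial_t,\qquad D_1=-i\partial_x+\partial_y,\qquad
D_2=-i\partial_x-\partial_y,\\
e_{\lambda,\mu}=\exp\left[\tfrac i2(\lambda\bar z+\mu z)\right].
\end{gather*}
Then $D_1,D_2$ multiply $e_{\lambda,\mu}$ by $\lambda,\mu$, and
$D_1D_2=-\Delta$. The Fourier harmonics are $e_{k,\bar k}$, where
$k=k_x+ik_y\in\frac{2\pi}{L_x}\ZZ+\frac{2\pi i}{L_y}\ZZ$, and $f_k$ denotes a
Fourier coefficient of $f$. The operators $\Pi,\bar\Pi,\Delta^{-1}$ have symbols
$k/\bar k$, $\bar k/k$, $-|k|^{-2}$ and annihilate constants.

Equation (\ref{DS}) is the invariant reduction $w=\bar u$ of the complex system
\begin{equation}\label{sys}
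\begin{gathered}
D_0u=-Hu,\qquad D_0w=Hw,\\
H=D_1^2+D_2^2+q_1+q_2,\qquad q_1=-2\Pi(uw),\quad q_2=-2\bar\Pi(uw).
\end{gathered}
\end{equation}
Its dispersive part is unitary on the Sobolev space $H^s$, which is an algebra
for $s\ge2$. Picard iteration therefore gives a unique local solution, which is
holomorphic in the data and preserves smoothness. We write
$V=(U,W)=(u-1,w-1)$, denote the flow of $V$ by $S_t$, and put
\[
\cT(V)=\exp\Delta^{-1}(uw).
\]
The associated linear problem is
\begin{equation}\label{dirac}
D_1\psi_1=u\psi_2,\qquad D_2\psi_2=w\psi_1 .
\end{equation}
A \textbf{Bloch function} is a solution $\psi=e_{\lambda,\mu}\chi$ with $\chi$
doubly periodic. For $V=0$ we have the Bloch functions
$\psi^0(\lambda)=(\lambda^{-1},1)\,e_{\lambda,1/\lambda}$.

From now on $T>0$ and $0<p<1$ are fixed, $0\le t\le T|\log\eps|$, and $\eps$ is
small. Constants may depend on $L_x,L_y,v_0,T,p$, but not on $\eps$ or $t$. Norms
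are $H^s$ norms on the period rectangle. Some of our operations lose derivatives,
but the total loss does not depend on $\eps$. Since $v_0$ is smooth, we start with
a large enough $s$ and do not record its value.

\section{The doubly periodic Cauchy problem for AWs}

\subsection{Resonant pairs}

An ordered pair $(\tau,\tau')$ is \textbf{resonant} if $\tau'-\tau=k$ and
$1/\tau'-1/\tau=\bar k$ for a lattice vector $k\ne0$. Equivalently,
$\tau\ne\tau'$ and $\psi^0(\tau),\psi^0(\tau')$ have the same Bloch multipliers.
Then
\begin{equation}\label{res}
\tau\tau'=-\frac k{\bar k},\qquad
\frac\tau{\tau'}+\frac{\tau'}\tau=2-|k|^2,\qquad
|\tau+\tau'|^2=\bigl|4-|k|^2\bigr| .
\end{equation}
The first two assumptions of \cite{GS} are the following.
\begin{itemize}
\item[(A1)] The number $N$ of unstable modes, that is, of lattice pairs $\pm k$
with $0<|k|<2$, is positive.
\item[(A2)] No lattice vector has $|k|=2$, and no point is resonant with two
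different points.
\end{itemize}
Each $k\neq0$ has exactly two resonant pairs, $(\tau,\tau')$ and
$(-\tau',-\tau)$. If $|k|<2$, they lie on the unit circle. If $|k|>2$, then
$\tau/\tau'$ is real and the points stay uniformly away from that circle. To each
pair we attach the \textbf{amplitude}
\[
A_{\tau,\tau'}(V)=-\frac{\tau U_k+\tau'W_k}{|k|^2(\tau+\tau')} .
\]

\begin{lemma}\label{lin}
The map $(U_k,W_k)\mapsto|k|^2(A_{\tau,\tau'},A_{-\tau',-\tau})$ and its inverse
are bounded uniformly in $k\ne0$. The linearization of $S_t$ at $V=0$ preserves
$\langle V\rangle$ and multiplies $A_{\tau,\tau'}$ by $e^{\sigma t}$. Here
$\sigma$ is imaginary if $|k|>2$, and $\sigma=\Im(\tau^2-\tau'^2)$ if $|k|<2$.
\end{lemma}

\begin{proof}
The map has eigenvectors $(1,\pm1)$, with eigenvalues of modulus $1$ and
$|k|/|\tau+\tau'|$. With the real number $c=k/\bar k+\bar k/k$, the linearized
system is
\[
D_0U_k=c\,[(2-|k|^2)U_k+2W_k],\qquad D_0W_k=-c\,[2U_k+(2-|k|^2)W_k],
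\]
and $D_0\langle V\rangle=0$. By (\ref{res}) this gives the claim, with
$\sigma=\frac{ic}2(\tau/\tau'-\tau'/\tau)
=\frac i2(\tau'^2-\tau'^{-2}-\tau^2+\tau^{-2})$.
\end{proof}

There are $g=2N$ unordered resonant pairs on the unit circle, and their $2g$
points are distinct by (A2). Order each pair $(\tau_j,\tau_j')$ so that
$\sigma_j\ge0$, and put
\[
k_j=\tau_j'-\tau_j,\qquad A_j^+=A_{\tau_j,\tau_j'},\qquad
A_j^-=A_{\tau_j',\tau_j},\qquad a_j^\pm=A_j^\pm(v_0,\bar v_0).
\]
The last assumption of \cite{GS} is
\begin{itemize}
\item[(A3)] $a_j^+a_j^-\ne0$ for $j=1,\dots,g$.
\end{itemize}

\subsection{The theta series}

For $\vec n\in\ZZ^g$ define
\begin{gather}
a_{\vec n}=\prod_j(a_j^+)^{n_j(n_j+1)/2}(a_j^-)^{n_j(n_j-1)/2},\qquad
C_{jl}=\frac{(\tau_j'-\tau_l')(\tau_j-\tau_l)}{(\tau_j'-\tau_l)(\tau_j-\tau_l')},
\nonumber\\
\theta_{\vec n}=a_{\vec n}\prod_{j<l}C_{jl}^{n_jn_l}
\prod_j\eps^{n_j^2}\bigl(e^{\sigma_jt}e_{k_j,\bar k_j}\bigr)^{n_j},\nonumber\\
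\theta^{(0)}=\sum_{\vec n}\theta_{\vec n},\qquad
\theta^{(1)}=\sum_{\vec n}\theta_{\vec n}\prod_j(\tau_j/\tau_j')^{n_j}.
\label{theta}
\end{gather}

\begin{remark}\label{dict}\rm
These are the two theta functions of \cite{GS}. Reversing a pair only replaces
$n_j$ by $-n_j$, so for the comparison we may take $(\tau,\tau')$ to be the pair
$(\tau_{2j-1},\tau_{2j})$ of that paper. Put
$\Sigma=i(\tau'-\tau)\Im(\tau'/\tau)=-\frac12|k_j|^2(\tau+\tau')$. The quantities
$\alpha_j,\beta_j$ of \cite{GS} satisfy
\[
a_j^+=\frac{\tau'\Im\tau'}{\Sigma}\,\beta_j,\qquad
a_j^-=-\frac{\tau\Im\tau}{\Sigma}\,\alpha_j .
\]
The Riemann matrix, divisor and Riemann constants given there are
\begin{gather*}
e^{b_{jl}}=C_{jl}\quad(j\ne l),\qquad e^{b_{jj}}=\eps^2a_j^+a_j^-,\\
e^{A_j({\cal D})}=\frac{\alpha_j}{\sqrt{\alpha_j\beta_j}},\qquad
e^{b_{jj}/2-K_j}=\frac{\tau'\Im\tau'}{\Sigma}\,\eps\sqrt{\alpha_j\beta_j}.
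\end{gather*}
Hence $\exp[b_{jj}/2\mp(A_j({\cal D})+K_j)]=\eps a_j^\pm$. Moreover
$e^{A_j(\infty_2)}=\tau/\tau'$, and the $j$-th component of
$\vec Z=\vec W_zz+\vec W_{\bar z}\bar z+\vec W_tt$ is
$\frac i2(k_j\bar z+\bar k_jz)+\sigma_jt$. So, term by term,
\[
\theta^{(0)}=\theta(\vec Z-\vec A({\cal D})-\vec K),\qquad
\theta^{(1)}=\theta(\vec A(\infty_2)+\vec Z-\vec A({\cal D})-\vec K).
\]
The leading order solution of \cite{GS} is $\theta^{(1)}/\theta^{(0)}$ times the
constant that matches it with $u$ at $x=y=t=0$. This constant is $1+O(\eps)$.
\end{remark}

The size of the largest term and the set of relevant indices are
\begin{gather*}
\Theta(t)=\max_{\vec n}\prod_j\eps^{n_j^2}e^{n_j\sigma_jt},\\
\cN(t)=\Bigl\{\vec n:\ |n_j-\nu_j|<\frac{1+p}2\ \mbox{ for all }j\Bigr\},
\qquad \nu_j=\frac{\sigma_jt}{2|\log\eps|}.
\end{gather*}

\begin{lemma}\label{trunc}
We have $\sum_{\vec n\notin\cN(t)}|\theta_{\vec n}|=O(\eps^p\Theta)$ and
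$\sum_{\vec n}|\theta_{\vec n}|=O(\Theta)$. Also
$\max_{x,y}|\theta^{(0)}|\ge c\,\Theta$ with $c>0$.
\end{lemma}

\begin{proof}
The $\nu_j$ are bounded, and
$|\theta_{\vec n}|\le C^{|\vec n|^2}\Theta\prod_j\eps^{d_j(n_j)}$, where
\[
d_j(n)=(n-\nu_j)^2-\min_{m\in\ZZ}(m-\nu_j)^2\ge\max(0,\,2|n-\nu_j|-1).
\]
(Take $m=n$ and $m=n\pm1$.) So each term outside $\cN(t)$ is $O(\eps^p\Theta)$.
Outside a fixed finite set we have $\sum_jd_j(n_j)\ge1+|\vec n|^2/2$. This proves
the two upper bounds.

Suppose the lower bound fails along a sequence $(\eps,t)$ with $\eps\to0$. Pass to
a subsequence on which every $\eps^{d_j(n)}$ converges, and let $I_j$ be the
finite nonempty set of $n$ for which the limit is not zero. Then
$\theta^{(0)}/\Theta$ tends to a sum of harmonics with wave vectors
$\sum n_jk_j$, $\vec n\in I_1\times\dots\times I_g$. All coefficients are nonzero
by (A3). A real linear form that vanishes on no $k_j$ takes its maximum on these
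wave vectors at exactly one $\vec n$. That harmonic cannot cancel, a
contradiction.
\end{proof}

\section{Darboux transformations near the background}

Fix $c_1>0$ so small that the discs $|\lambda-\tau_j|\le2c_1$ are disjoint and
contain neither $0$ nor any resonant point other than their centres. In this
section every parameter $\lambda$ satisfies $0<d\le c_1$, where
$d=\min_j|\lambda-\tau_j|$.

\subsection{Step 1. One transformation}

We relate two potentials $V$ and $\tilde V$ by
\begin{equation}\label{B}
\lambda u=(h+D_1)\tilde u,\qquad \lambda\tilde w=(h-D_1)w,\qquad
h=\lambda+\lambda^{-1}\Pi(\tilde uw).
\end{equation}
These equations imply
\begin{equation}\label{B2}
uw-\tilde u\tilde w=\lambda^{-1}D_1(\tilde uw)=D_2h .
\end{equation}

\begin{lemma}\label{back}
For $\|\tilde V\|\le cd^2$, equations (\ref{B}) define a map
$V=\cB_\lambda(\tilde V)$ from $H^s$ to $H^{s-1}$, holomorphic in $\tilde V$ and
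$\lambda$. Its linear part has norm $O(d^{-1})$, preserves the mean, and
multiplies $A_{\tau,\tau'}$ by $(\lambda-\tau)/(\lambda-\tau')$. The remainder is
$O(d^{-3}\|\tilde V\|^2)$. Conversely, for small $V$, the first and third
equations have at most one solution $\tilde u$ near $1$.
\end{lemma}

\begin{proof}
Up to quadratic and cubic terms in $\tilde U,W$, which contain no derivatives,
(\ref{B}) reads $\langle V\rangle=\langle\tilde V\rangle$ and
\begin{align*}
\lambda^2U_k&=(\lambda-\tau)(\lambda+\tau')\tilde U_k-\tau\tau'W_k,\\
\lambda^2\tilde W_k&=(\lambda-\tau')(\lambda+\tau)W_k-\tau\tau'\tilde U_k .
\end{align*}
The points $\pm\tau,\pm\tau'$ are resonant and $\tau\ne-\tau'$, so both products
of brackets have modulus at least $c_1d$. The contraction principle solves the
second equation for $W$ in a ball of radius $C\|\tilde V\|/d$, with the stated
remainder. The first equation then gives $U$. The same estimate, applied to the
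first equation, gives the uniqueness of $\tilde u$. Finally, in the linear
approximation,
\[
\lambda^2\,\frac{\tau U_k+\tau'W_k}{\lambda-\tau}
=\tau(\lambda+\tau')\tilde U_k+\tau'(\lambda+\tau)W_k
=\lambda^2\,\frac{\tau\tilde U_k+\tau'\tilde W_k}{\lambda-\tau'} .\qedhere
\]
\end{proof}

\begin{lemma}\label{comm}
On a neighbourhood of $0$, which may depend on $\lambda$ and $t$, we have
$\cB_\lambda S_t=S_t\cB_\lambda$.
\end{lemma}

\begin{proof}
In this proof a prime means $D_1$ and a dot means $D_2$. Put
$f=\tilde u/\lambda$ and $\rho=fw$. Then $u=f'+hf$, $h=\lambda+\Pi\rho$,
$\dot h=\rho'$, and (\ref{B2}) gives $\tilde H=H+2h'+2\dot\rho$. Let
$E_f=(D_0+\tilde H)f$ and $E_w=(D_0-H)w$. We claim that, for arbitrary $f,w$,
\begin{align}
(D_0+H)u&=(h+D_1)E_f+f\,\Pi(wE_f+fE_w),\label{id1}\\
\lambda(D_0-\tilde H)\tilde w&=(h-D_1)E_w+w\,\Pi(wE_f+fE_w).\label{id2}
\end{align}
The reflection $(x,y,t)\to-(x,y,t)$ together with $f\leftrightarrow w$ exchanges
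the two identities, so it suffices to prove (\ref{id1}). Put $X=h'+h^2+q_1$ and
$Y=f\dot w-w\dot f-\rho^2$. Since $\dot q_1=-2(uw)'$,
\[
\dot X=fw''-wf''-2\rho h',\qquad \dot Y=f\ddot w-w\ddot f-2\rho\dot\rho .
\]
Thus $D_0\rho=\dot X+\dot Y+wE_f+fE_w$ and $D_0h=X'+Y'+\Pi(wE_f+fE_w)$. As
$D_0u=(h+D_1)(E_f-\tilde Hf)+fD_0h$, identity (\ref{id1}) follows by adding
\begin{align*}
(h+D_1)(D_1^2+q_1+2h')f-(D_1^2+q_1)u&=fX',\\
(h+D_1)(D_2^2+q_2+2\dot\rho)f-(D_2^2+q_2)u
&=f\dot\rho'-2\rho'\dot f+2\dot\rho u+fq_2'=fY'.
\end{align*}
These are instances of the Leibniz rule. The last equality uses
$q_2'=-2D_2(uw)$ and $\dot u=\dot f'+h\dot f+\rho'f$.

Now let $\tilde V$ be a small solution of (\ref{sys}). Then $E_f=0$, and
(\ref{id2}) becomes $(h-D_1)E_w+w\Pi(fE_w)=0$. This operator is a small bounded
perturbation of $\lambda-D_1+\lambda^{-1}\Pi$, which was inverted in
Lemma~\ref{back}. So $E_w=0$, and by (\ref{id1}) $V$ solves (\ref{sys}).
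\end{proof}

\subsection{Step 2. The Wronskian formula}

Given $M$ two-component functions $\psi$, let $\cW_0$ and $\cW_1$ be the
$M\times M$ determinants whose columns are, respectively,
\[
(\psi_2,D_1\psi_2,\dots,D_1^{M-1}\psi_2)^T,\qquad
(\psi_1,\psi_2,D_1\psi_2,\dots,D_1^{M-2}\psi_2)^T .
\]

\begin{lemma}\label{crum}
Let $\lambda_1,\dots,\lambda_M$ be distinct, let
$V=\cB_{\lambda_1}\cdots\cB_{\lambda_M}(V^*)$, and let
$\psi^{(m)}=e_{\lambda_m,\mu_m}\chi^{(m)}$ be Bloch functions of $V$. If $V^*$
and all $\chi^{(m)}-(\lambda_m^{-1},1)$ are sufficiently small, then
\[
u^*=\lambda_1\cdots\lambda_M\frac{\cW_1}{\cW_0},\qquad
\frac{\cT(V)\,\cW_0}{\prod_me_{\lambda_m,\mu_m}}=\mathrm{const}\cdot\cT(V^*).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_1$, $\phi=\psi^{(1)}$ and $V=\cB_\lambda(\tilde V)$. By
(\ref{dirac}), the functions $\lambda\phi_1/\phi_2$ and
$D_1\phi_2/\phi_2=\lambda+D_1\log\chi_2^{(1)}$ satisfy the first and third
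equations (\ref{B}) in place of $\tilde u$ and $h$. By uniqueness they equal
$\tilde u$ and $h$. Then (\ref{B2}) gives
$\cT(\tilde V)=\mathrm{const}\cdot\chi_2^{(1)}\cT(V)$. This settles $M=1$.

By (\ref{B}) and (\ref{B2}), the map
\[
\psi\mapsto\tilde\psi=\bigl(\tilde u\psi_2-\lambda\psi_1,\ (D_1-h)\psi_2\bigr)
\]
takes solutions of (\ref{dirac}) for $V$ to solutions for $\tilde V$. It
annihilates $\phi$, and the functions $\tilde\psi^{(m)}/(\lambda_m-\lambda)$,
$m\ge2$, satisfy the hypothesis of the lemma for $\tilde V$. Row operations give
$\cW_0=\phi_2\tilde\cW_0$ and $\lambda\cW_1=\phi_2\tilde\cW_1$, where
$\tilde\cW_0,\tilde\cW_1$ are built from
$\tilde\psi^{(2)},\dots,\tilde\psi^{(M)}$. The claim follows by induction.
\end{proof}

\section{Bloch functions near a resonant pair}

Let $V=\eps v$, with $v$ in a fixed ball of $H^s$. Fix $j$, omit it from the
notation, and put $\hat a^\pm=A_j^\pm(v)$.

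\begin{lemma}\label{bloch}
Let $c_1$ be small enough, depending only on the periods. There is $c_2>0$ such
that, for small $\eps$, the potential $V$ has Bloch functions
$\psi(\xi)=e_{\lambda(\xi),\mu(\xi)}\chi(\xi)$, holomorphic in $v$ and in the
annulus $\eps^2/c_2\le|\xi|\le c_1$, with the following properties.
\begin{enumerate}
\item For $|\xi|\ge\eps$,
\[
\lambda=\tau+\xi+O(\eps),\qquad \mu=\lambda^{-1}+O(\eps),\qquad
\psi=\psi^0(\tau+\xi)+O(\eps/|\xi|).
\]
The error terms vanish if $v=0$.
\item For $\xi=\eps^2/\eta$ with $|\eta|=c_2$,
\[
\psi=-\frac\eta\eps\bigl(\varphi(\eta)+O(\eps)\bigr),\qquad
\varphi(\eta)=\varrho(\eta)\,\psi^0(\omega(\eta)).
\]
Here $\varphi$ and the scalar functions $\varrho,\omega$ are holomorphic and
bounded in $|\eta|\le c_2$, with $\varrho(0)=k\hat a^+$ and
$\omega=\tau'-k^2\hat a^+\hat a^-\eta+O(\eta^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We must solve $(D_1+\lambda)\chi_1-u\chi_2=0$ and $(D_2+\mu)\chi_2-w\chi_1=0$. For
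$\eps=0$ this system splits into $2\times2$ blocks, one for each harmonic $\ell$,
with determinants $(\lambda+\ell)(\mu+\bar\ell)-1$. At
$(\lambda,\mu)=(\tau,1/\tau)$ only the blocks $\ell=0,k$ are singular, by (A2),
and the other blocks have inverses $O(1/|\ell|)$.

Prescribe the Fourier coefficients $X_0,X_k$ of $\chi_2$, and put aside the
harmonics $0,k$ of the second equation. For $(\lambda,\mu)$ near $(\tau,1/\tau)$
and small $\eps$, a Neumann series solves all the other equations:
\begin{equation}\label{chi}
\chi=X_0\bigl[(\lambda^{-1},1)+O(\eps)\bigr]
+X_k\bigl[((\lambda+k)^{-1},1)\,e_{k,\bar k}+O(\eps)\bigr].
\end{equation}
The two remaining equations are
\begin{equation}\label{two}
\Lambda_0X_0+\eps\Lambda_-X_k=0,\qquad \eps\Lambda_+X_0+\Lambda_kX_k=0 .
\end{equation}
Their coefficients are holomorphic in $\lambda,\mu,\eps,v$, and
\begin{align*}
\Lambda_0&=\mu-\frac1\lambda+O(\eps),&
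\eps\Lambda_-&=-\frac{U_{-k}}\lambda-\frac{W_{-k}}{\lambda+k}+O(\eps^2),\\
\Lambda_k&=\mu+\bar k-\frac1{\lambda+k}+O(\eps),&
\eps\Lambda_+&=-\frac{U_k}{\lambda+k}-\frac{W_k}\lambda+O(\eps^2).
\end{align*}
Put $\gamma=\bar k(\lambda+\tau')/(\lambda(\lambda+k))$, which is nonzero near
$\lambda=\tau$. At $\eps=0$ we have $\Lambda_k-\Lambda_0=(\lambda-\tau)\gamma$. If
also $\lambda=\tau$, then $\Lambda_\pm=k\gamma\hat a^\pm$.

For independent variables $\xi,\eta$, impose $\Lambda_k=\gamma\xi$ and
$\Lambda_0=\eta\Lambda_+\Lambda_-/\gamma$, that is,
\[
\lambda=\tau+\xi-\eta\Lambda_+\Lambda_-/\gamma^2+O(\eps),\qquad
\mu-\lambda^{-1}=\eta\Lambda_+\Lambda_-/\gamma+O(\eps).
\]
The contraction principle, in the unknowns $\lambda$ and $\mu-\lambda^{-1}$, gives
a holomorphic solution for $|\xi|\le c_1$, $|\eta|\le c_2$ and small $\eps$. Only
the last two restrictions depend on the ball containing $v$. When
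$\xi\eta=\eps^2$, equations (\ref{two}) hold with
\[
X_0=1,\qquad
X_k=-\frac{\eps\Lambda_+}{\gamma\xi}=-\frac{\eta\Lambda_+}{\eps\gamma}.
\]
If $|\xi|\ge\eps$, then $|\eta|\le\eps$, and (\ref{chi}) gives part 1. If
$|\eta|=c_2$, then $\xi=O(\eps^2)$. At $\xi=\eps=0$ we have
$\mu+\bar k=(\lambda+k)^{-1}$, so (\ref{chi}) gives part 2, with
$\varrho=\Lambda_+/\gamma$ and $\omega=\lambda+k$ evaluated at $\xi=\eps=0$.
\end{proof}

\section{Return to the background}

We now choose transformations that cancel the growth. Put
$\delta=(1-p)/(2g+4)$ and $R=\eps^{-\delta}$, and fix an integer $J\ge2$ with
$J\delta\ge T\max_j\sigma_j$. Then $e^{\sigma_jt/J}\le R$. Also
$0\le\nu_j\le J-1$, so $\cN(t)\subset\{0,\dots,J\}^g$. For $\vartheta$ on the
circle $|\vartheta|=c_1/(2J)$, define $M=gJ$ distinct points
\begin{equation}\label{points}
\lambda_{jm}=\tau_j+m\vartheta e^{-\sigma_jt/J},\qquad
1\le j\le g,\quad 1\le m\le J .
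\end{equation}
We also replace the amplitude of the data by a variable $\zeta$,
$|\zeta|<2\eps$, and put
\[
\hat V={\cal R}_J\cdots{\cal R}_1(\zeta v_0,\zeta\bar v_0),\qquad
{\cal R}_m=\cB_{\lambda_{1m}}\cdots\cB_{\lambda_{gm}}S_{t/J}.
\]

\begin{lemma}\label{small}
The potential $\hat V$ is well defined, holomorphic in $\zeta$, and of size
$O(\eps)$. Moreover
\[
A_j^\pm(\hat V)=\zeta a_j^\pm\kappa_j^{\pm1}+O(\eps^{1+p}),\qquad
\kappa_j=e^{\sigma_jt}\prod_{l,m}\frac{\lambda_{lm}-\tau_j}{\lambda_{lm}-\tau_j'},
\]
and $\kappa_j^{\pm1}=O(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lin}, the linearized flow has norm $O(R)$ on $[0,t/J]$. By Duhamel's
formula and the contraction principle, $S_{t/J}$ is holomorphic on
$\|V\|\le R^{-3}$ and differs from its linear part by
$O(R^3|\log\eps|\,\|V\|^2)$. Lemma~\ref{back} applies with $d\ge c/R$. So on this
ball each of the $g+1$ factors of ${\cal R}_m$ has linear part $O(R)$ and
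remainder $O(R^4\|V\|^2)$. On data of size $O(\eps)$, the map ${\cal R}_m$ is
therefore defined, and differs from its linear part by
$O(R^{2g+4}\eps^2)=O(\eps^{1+p})$.

This linear part preserves the mean and multiplies $A_{\tau,\tau'}$ by
\[
e^{\sigma t/J}\prod_l\frac{\lambda_{lm}-\tau}{\lambda_{lm}-\tau'} .
\]
For $|k|>2$ this factor is $O(|k|^g)$. For $A_j^+$ it is bounded above and away
from zero, because $e^{\sigma_jt/J}(\lambda_{jm}-\tau_j)=m\vartheta$. For $A_j^-$
it is the reciprocal. Thus the linear part of ${\cal R}_m$ is bounded from $H^s$
to $H^{s-g}$ uniformly in $\eps$. Apply this $J$ times.
\end{proof}

\section{Theta-functional formulas}

Apply Lemma~\ref{bloch} to $\hat V$ and the $j$-th pair, and call the resulting
family $\psi^j(\xi)$. We have $c/R\le|\lambda_{jm}-\tau_j|\le c_1/2$. By
Rouch\'e's theorem, the equation $\lambda(\xi)=\lambda_{jm}$ has a unique, simple
root $\xi_{jm}=\lambda_{jm}-\tau_j+O(\eps)$. Let $\mu_{jm}=\mu(\xi_{jm})$ and
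$P_j(\xi)=\prod_m(\xi-\xi_{jm})$, and form the combinations
\begin{equation}\label{Psi}
\Psi_{jr}=\sum_{m=1}^J\frac{\xi_{jm}^r\,\psi^j(\xi_{jm})}{P_j'(\xi_{jm})},
\qquad r=J-1,\dots,1,0 .
\end{equation}
Let $\cW_0,\cW_1$ be the determinants of these $M$ functions, with the blocks in
the order $j=1,\dots,g$ and with $r$ decreasing in each block. Put
$C_0=\prod_{j<l}(\tau_l-\tau_j)^{J^2}$ and define
\begin{equation}\label{FG}
(F,G)=\frac1{2\pi i}\oint
\frac{\cT(\hat V)}{C_0\prod_{j,m}e_{\lambda_{jm},\mu_{jm}}}
\Bigl(\cW_0,\ \cW_1\prod_{j,m}\lambda_{jm}\Bigr)\frac{d\vartheta}\vartheta .
\end{equation}
Passing from the Bloch functions $\psi^j(\xi_{jm})$ to the $\Psi_{jr}$ multiplies
both determinants by the same factor, independent of $x,y$. Hence $F,G$ are doubly
periodic. They are holomorphic in $\zeta$ and continuously differentiable in $t$,
since differentiating $S_{t/J}$ costs only two spatial derivatives. The mean over
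$\vartheta$ will allow us to evaluate the main terms at $\vartheta=0$.

\begin{lemma}\label{asym}
For $\zeta=\eps$ we have $F=\theta^{(0)}+O(\eps^p\Theta)$ and
$G=\theta^{(1)}+O(\eps^p\Theta)$.
\end{lemma}

\begin{proof}
\textit{The columns.} By the residue theorem, $\Psi_{jr}$ is the integral of
$\xi^r\psi^j(\xi)/(2\pi iP_j(\xi))$ over the boundary of the annulus. Put
$P_j^0(\xi)=\prod_m(\tau_j+\xi-\lambda_{jm})$. On the outer circle
$P_j=P_j^0+O(\eps)$, and on the inner circle $P_j=P_j^0(0)(1+O(\eps R))$. So
Lemma~\ref{bloch} gives
\begin{equation}\label{split}
\Psi_{jr}=\bigl[\Phi_{jr}+O(\eps)\bigr]
+\frac{\eps^{2r+1}}{P_j^0(0)}\bigl[\varphi_{jr}+O(\eps^p)\bigr].
\end{equation}
Here $\varphi_{jr}$ is the coefficient of $\eta^r$ in $\varphi(\eta)$, and
\[
\Phi_{jr}=\frac1{2\pi i}\oint_{|\xi|=c_1}
\frac{\xi^r\psi^0(\tau_j+\xi)}{P_j^0(\xi)}\,d\xi .
\]
Write $\psi^{[r]}=\partial_\lambda^r\psi^0/r!$. The function $\Phi_{jr}$ is
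holomorphic in the whole disc $|\vartheta|\le c_1/(2J)$, and equals
$\psi^{[J-1-r]}(\tau_j)$ at $\vartheta=0$. The coefficient $\varphi_{jr}$ equals
$k_j\hat a_j^+(-k_j^2\hat a_j^+\hat a_j^-)^r\psi^{[r]}(\tau_j')$ plus a constant
linear combination of lower derivatives. Therefore
\begin{multline}\label{wedge}
\varphi_{j,n-1}\wedge\dots\wedge\varphi_{j0}\\
=k_j^{n^2}(\hat a_j^+)^{n(n+1)/2}(\hat a_j^-)^{n(n-1)/2}\,
\psi^{[0]}(\tau_j')\wedge\dots\wedge\psi^{[n-1]}(\tau_j').
\end{multline}

\textit{The expansion.} Expand $\cW_0,\cW_1$ by columns using (\ref{split}), and
note that $|P_j^0(0)|=J!\,|\vartheta|^Je^{-\sigma_jt}$. Suppose that in block $j$
the second summand is taken for a set $I$ of $n_j$ values of $r$. This block
contributes a factor of order $e^{n_j\sigma_jt}\prod_{r\in I}\eps^{2r+1}$. The
exponent of $\eps$ is $n_j^2$ if $I=\{0,\dots,n_j-1\}$, and at least $n_j^2+2$
otherwise. So only these initial segments matter, up to $O(\eps^2\Theta)$.

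By Lemma~\ref{small}, $\hat a_j^\pm=a_j^\pm\kappa_j^{\pm1}+O(\eps^p)$. Also
\[
\frac{\kappa_j}{P_j^0(0)}=\frac{e^{\sigma_jt}}{Q_j(\vartheta)},\qquad
Q_j(\vartheta)=\prod_m\Bigl[(\tau_j'-\lambda_{jm})
\prod_{l\ne j}\frac{\tau_j'-\lambda_{lm}}{\tau_j-\lambda_{lm}}\Bigr].
\]
Using (\ref{wedge}), we obtain for $\iota=0,1$
\begin{equation}\label{expand}
\cW_\iota=\sum_{\vec n\in\{0,\dots,J\}^g}a_{\vec n}\,\cW_{\iota,\vec n}(\vartheta)
\prod_j(\eps k_j)^{n_j^2}\Bigl(\frac{e^{\sigma_jt}}{Q_j(\vartheta)}\Bigr)^{n_j}
+O(\eps^p\Theta),
\end{equation}
where the $j$-th block of the determinant $\cW_{\iota,\vec n}$ is built from
\[
\Phi_{j,J-1},\dots,\Phi_{j,n_j},\ \psi^{[0]}(\tau_j'),\dots,\psi^{[n_j-1]}(\tau_j').
\]
In (\ref{FG}) we may replace $\cT(\hat V)$ by $1$ and $\mu_{jm}$ by
$1/\lambda_{jm}$, at a cost $O(\eps\Theta)$. Each main term is then holomorphic in
the disc $|\vartheta|\le c_1/(2J)$, since $Q_j$ has no zeros or poles there. Its
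mean over the circle is its value at $\vartheta=0$.

\textit{The value at $\vartheta=0$.} Recall the confluent Vandermonde formula. If
the columns of a square matrix are the first $m_a$ Taylor coefficients of
$f(\lambda)(1,\lambda,\dots,\lambda^{M-1})^T$ at the points $z_a$, its determinant
is $\prod_af(z_a)^{m_a}\prod_{a<b}(z_b-z_a)^{m_am_b}$. For $\cW_{0,\vec n}(0)$ we
have $f=e_{\lambda,1/\lambda}$, and the points are
$\tau_1,\tau_1',\tau_2,\dots$ with multiplicities $J-n_1,n_1,J-n_2,\dots$. The two
points of block $j$ contribute $k_j^{(J-n_j)n_j}$. Two blocks $j<l$ contribute
\[
(\tau_l-\tau_j)^{J^2}
\Bigl(\frac{\tau_j'-\tau_l}{\tau_j-\tau_l}\Bigr)^{Jn_j}
\Bigl(\frac{\tau_l'-\tau_j}{\tau_l-\tau_j}\Bigr)^{Jn_l}C_{jl}^{n_jn_l}.
\]
Hence
\[
\cW_{0,\vec n}(0)=C_0\prod_{j<l}C_{jl}^{n_jn_l}
\prod_je_{\tau_j,1/\tau_j}^J\,k_j^{-n_j^2}\bigl(Q_j(0)\,e_{k_j,\bar k_j}\bigr)^{n_j}.
\]
By (\ref{FG}) and (\ref{expand}), the term of $F$ with index $\vec n$ is exactly
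$\theta_{\vec n}$. For $\cW_{1,\vec n}(0)$ we have
$f=\lambda^{-1}e_{\lambda,1/\lambda}$. Together with the factor
$\prod\lambda_{jm}$ in (\ref{FG}), this multiplies the term by
$\prod_j(\tau_j/\tau_j')^{n_j}$. Finally, the indices outside $\{0,\dots,J\}^g$
contribute $O(\eps^p\Theta)$ to (\ref{theta}), by Lemma~\ref{trunc}.
\end{proof}

\section{Summary of the results}

\begin{theorem}\label{main}
Consider the doubly periodic Cauchy problem (\ref{DS}), (\ref{data}) under the
assumptions (A1)--(A3). Fix $T>0$ and $0<p<1$. For all sufficiently small $\eps$
there are doubly periodic functions $F,G$, defined for $0\le t\le T|\log\eps|$,
with the following properties.
\begin{enumerate}
\item Uniformly in $x,y,t$,
\[
F=\theta^{(0)}+O(\eps^p\Theta),\qquad G=\theta^{(1)}+O(\eps^p\Theta),
\]
where $\theta^{(0)},\theta^{(1)}$ are the theta functions (\ref{theta}) of genus
$2N$, and $\Theta(t)$ is comparable with $\max_{x,y}|\theta^{(0)}|$.
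\item The functions $u=G/F$ and $q=(\partial_x^2-\partial_y^2)\log F$ satisfy
(\ref{DS}) wherever $F\ne0$. They are the smooth solution of the Cauchy problem up
to the first time at which $F$ has a zero, or on the whole interval if there is no
such time. At that first time the solution blows up.
\item Part 1 remains true if both series are restricted to $\vec n\in\cN(t)$. They
then consist of at most $4^N$ elementary terms. The set $\cN(t)$ changes only at
the times $t=(2n+1\pm p)|\log\eps|/\sigma_j$, with $n\in\ZZ$ and $\sigma_j>0$.
\end{enumerate}
In particular, for every fixed $c>0$,
\[
u=\frac{\theta^{(1)}}{\theta^{(0)}}+O(\eps^p)\qquad\mbox{wherever}\quad
|\theta^{(0)}|\ge c\,\Theta,
\]
and blow-up can occur only at a time when
$\min_{x,y}|\theta^{(0)}|=O(\eps^p\Theta)$.
\end{theorem}

\begin{proof}
Take (\ref{FG}) with $\zeta=\eps$. Parts 1 and 3 follow from Lemmas~\ref{trunc}
and~\ref{asym}.

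For part 2, keep $\eps$ fixed and let $\zeta$ be real and close to $0$. The
parameters $t,\vartheta$ range over a compact set, so the following statements
hold for all of them at once. The solution $u_\zeta$ with data $1+\zeta v_0$
exists on the whole interval and is as close to $1$ as we wish. By
Lemma~\ref{comm}, $\hat V$ is obtained from $S_t(\zeta v_0,\zeta\bar v_0)$ by
applying the $M$ maps $\cB_{\lambda_{jm}}$. By Lemma~\ref{bloch},
$\psi^j(\xi_{jm})\to\psi^0(\lambda_{jm})$ as $\zeta\to0$. So Lemma~\ref{crum}
applies for each $\vartheta$, and taking the mean gives
\[
F=c(\zeta,t)\exp\Delta^{-1}|u_\zeta|^2,\qquad G=u_\zeta F .
\]
The mean of $|u_\zeta|^2$ is conserved. Hence, where $F\ne0$, the functions
$u=G/F$ and $q=(\partial_x^2-\partial_y^2)\log F$ satisfy
\begin{equation}\label{final}
\begin{gathered}
iu_t+u_{xx}-u_{yy}+2qu=0,\qquad q=\bar q,\qquad u|_{t=0}=1+\zeta v_0,\\
|u|^2=\langle|1+\zeta v_0|^2\rangle+\Delta\log F .
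\end{gathered}
\end{equation}
Multiplied by a high power of $F\bar F$, these become polynomial identities in
$F,G,\bar F,\bar G$ and their derivatives, valid at every point. Both sides are
real analytic in $\zeta\in(-2\eps,2\eps)$. The identities therefore hold at
$\zeta=\eps$, and they imply (\ref{DS}) wherever $F\ne0$.

Now let $\zeta=\eps$. At $t=0$ we have $F=1+O(\eps^p)$. As long as $F$ has no
zeros, $q$ is periodic with zero mean, so $G/F$ is the solution of the Cauchy
problem by uniqueness. During this time the last equation in (\ref{final}) gives
$|F|=c(t)\exp\Delta^{-1}|u|^2$. Suppose $F$ first has a zero at $t_1$, and $u$
stays bounded as $t\to t_1$. Then $\min_{x,y}|F|/\max_{x,y}|F|$ stays away from
zero, so $F$ vanishes identically at $t_1$. This contradicts part 1.
\end{proof}

\begin{remark}\rm
By Remark~\ref{dict}, Theorem~\ref{main} gives the leading order formula of
\cite{GS} together with its reduction to elementary functions. Each
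$\log|\theta_{\vec n}|$ is an explicit affine function of $t$. So the exact times
at which one term overtakes another are also elementary functions of the Cauchy
data. For $t\le0$ the proof is the same, with the pairs ordered so that
$\sigma_j\le0$. We make no claim for times longer than $O(|\log\eps|)$.
\end{remark}

\end{document}
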